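# Dissipation in a quantum pump is a boundary term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avron, Elgart, Graf and Sadun found that the power an adiabatic quantum pump dissipates in a channel is a diagonal entry of the squared energy shift. From this they characterized optimal pumps. We give a short proof from the Schrödinger equation, including the $O(\varepsilon^3)$ remainder. Up to that remainder, the optical theorem makes the change of occupation a total derivative in energy. Integration over the Fermi sea leaves a boundary term, which first-order perturbation theory evaluates.

## 1. Known results and what is new

We use units $\hbar=e=1$, so that $h=R_K=2\pi$. A scatterer, driven at a small rate $\varepsilon$, is connected by $n$ channels to zero-temperature reservoirs with Fermi energy $\mu$. Let $S$ be its frozen scattering matrix at $\mu$, and let $\mathcal E=i\dot SS^*$ be the energy shift. The main result of [1] is the second of the formulas

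$$
\dot Q_j=\frac{\mathcal E_{jj}}{2\pi}+O(\varepsilon^2),\qquad
\dot E_j-\mu\dot Q_j=\frac1{4\pi}\sum_k|\mathcal E_{jk}|^2+O(\varepsilon^3) \tag{1}
$$

for the instantaneous charge and energy currents in channel $j$. It implies that a pump saturates the bound $\dot E-\mu\dot Q\ge\pi\dot Q^2$ in every channel exactly when $\mathcal E$ is diagonal. The first formula is due to Büttiker, Thomas and Prêtre and to Brouwer [4].

The earlier treatments are of three kinds.

* **Semiclassical.** In [1] the outgoing state is written as $\theta(\mu-H_0+\mathcal E_d)$, where $\mathcal E_d$ is the exact energy shift operator. This operator is replaced by its frozen value, and the step function is expanded to second order. The argument is brief because neither approximation is estimated. It is developed with the Weyl calculus in [2].
* **Floquet and Keldysh.** For periodic driving, Moskalets and Büttiker [5] obtain the cycle-averaged heat. Ludovico et al. [6] obtain time-resolved heat currents. These are also formal expansions.
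* **Rigorous.** Avron, Elgart, Graf, Sadun and Schnee [3] prove the leading term of the charge formula, using Mourre theory, propagation estimates and trace-class bounds. Their theorem does not cover dissipation.

I know of no earlier proof of the dissipation formula with a remainder estimate.

**What is new** is the boundary formula (12) and the resulting complete proof of (1) in Section 3. Its tools are Taylor's formula, Duhamel's formula and the fundamental theorem of calculus. The step function is never expanded: it only sets a limit of integration. The proof needs no symbol calculus, sideband sums, propagation estimates or trace ideals, and it does not need the dynamical scattering operator to be unitary. The drive may have any amplitude and need not be periodic, and $S$ may depend on energy.

The ingredients are classical. Identity (6) is the optical theorem, and (7) comes from the two-potential formula. Formal expansions around frozen scattering states appear in [7], and the golden-rule view of pump dissipation appears in [8].

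## 2. Setting and theorem

Paper [1] assumes ideal channels and a finite scattering time, without formal hypotheses. We make these assumptions precise as conditions on *static* scattering near $\mu$. Inner products are antilinear in the first argument.

### The pump

The one-particle Hamiltonian at time $t$ is $H(\varepsilon t)$, where $H(s)=H_0+V(s)$ and $H_0$ is self-adjoint. Its unitary propagator is $U(t,t')$. Let $\Pi$ be the orthogonal projection onto a subspace $\mathcal K$, the scattering region. We assume that $V(s)=\Pi V(s)\Pi$ is self-adjoint and $C^3$ in norm, and that $V,V',V'',V'''$ are uniformly bounded. Let $I\ni\mu$ be an open interval.

**(A1) There are $n$ ideal channels.** The spectral subspace of $H_0$ for $I$ is $L^2(I,dE/2\pi;\mathbb C^n)$, with $H_0$ acting as multiplication by $E$. For $f\in C_c^\infty(I;\mathbb C^n)$,
$$\Pi f=\int\Phi(E)f(E)\,\frac{dE}{2\pi},$$
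where $\Phi(E):\mathbb C^n\to\mathcal K$ is smooth in $E$.

The columns of $\Phi$ are the free waves restricted to the scattering region. By (A1), the spectral measure of $H_0$, compressed to $\mathcal K$, has the smooth density $\Phi\Phi^*/2\pi$ on $I$. The Sokhotski–Plemelj formula therefore shows that
$$G(E)=\lim_{\eta\downarrow0}\Pi(E-i\eta-H_0)^{-1}\Pi$$
exists locally uniformly on $I$, is smooth, and satisfies

$$G-G^*=i\Phi\Phi^*. \tag{2}$$

**(A2) Frozen scattering is well defined.** The operator $1-G(E)V(s)$ is invertible on $\mathcal K$ for all $E\in I$ and all $s$.

The frozen scattering states, Green function and scattering matrix are given by the Lippmann–Schwinger formulas

$$\Psi=(1-GV)^{-1}\Phi,\qquad R=(1-GV)^{-1}G,\qquad S=1-i\Psi^*V\Phi. \tag{3}$$

The energy shift is $\mathcal E=i\varepsilon(\partial_sS)S^*$, evaluated at $E=\mu$ and $s=\varepsilon t$.

Examples are a finite sample with tight-binding leads, and a bounded potential on a fixed finite interval of the line, with $I$ away from the band edges. In both cases $G$ is compact, and (A2) can fail only at an embedded eigenvalue of $H(s)$. Indeed, if $x=GVx\ne0$, then $\langle Vx,GVx\rangle$ is real, so $\Phi(E)^*Vx=0$ by (2). Hence $(E-H_0)^{-1}Vx$ is normalizable and is an eigenvector. Bound states and thresholds outside $I$ are unrestricted.

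### The currents

For $f\in C_c^\infty(I;\mathbb C^n)$, the function $\Pi e^{-iH_0t}f$ decays rapidly by (A1). Thus $U(0,t)e^{-iH_0t}f$ has an integrable derivative, and the isometries
$$\Omega_\pm f=\lim_{t\to\pm\infty}U(0,t)e^{-iH_0t}f$$
exist (Cook's argument).

Let $P=1_{E<\mu}$. The state at time $0$ is any one-particle density matrix $0\le\rho\le1$ whose incoming part is the Fermi sea:
$$\Omega_-^*\rho\,\Omega_-=P.$$
The outgoing density minus the incoming density is
$$\Delta=\Omega_+^*\rho\,\Omega_+-P.$$
This includes the outgoing state $S_dPS_d^*$ of [1], where $S_d=\Omega_+^*\Omega_-$.

Choose a real $\chi\in C_c^\infty(I)$ equal to $1$ near $\mu$. Let $p_t(E)=\chi(E)e^{iEt}e_j$ be the packet that leaves through channel $j$ at time $t$. The currents are

$$\dot Q_j(t)=\langle p_t,\Delta p_t\rangle,\qquad \dot E_j(t)=\operatorname{Re}\langle Ep_t,\Delta p_t\rangle. \tag{4}$$

These are the integrals $\int\delta n\,dE/2\pi$ and $\int E\,\delta n\,dE/2\pi$ used in [1], with $\delta n(E,t)$ the Weyl symbol of $(\chi\Delta\chi)_{jj}$. As in [1], they refer to the outgoing asymptote, whereas [3] places an ammeter at a large finite distance.

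An energy window $\chi$ is also used in [3], and the expansions (1) do not depend on its choice. The appendix, which the main proof does not use, shows that the window discards nothing when the pump starts in equilibrium and runs for a finite slow time.

### Theorem

**(a)** *Let a stationary source with occupation $0\le n_+(E)\le1$, $E>0$, and finite energy flux be joined by a channel to a zero-temperature reservoir with Fermi energy $\mu\geq 0$. Then $\dot E-\mu\dot Q\ge\pi\dot Q^2$. Equality holds exactly when $n_+$ is a filled Fermi sea.*

**(b)** *Under (A1) and (A2), both formulas (1) hold, uniformly for $s=\varepsilon t$ in compact sets.*

**(c)** *Under the same assumptions, the following are equivalent.*

1. *Channel $j$ is optimal: $\dot E_j-\mu\dot Q_j-\pi\dot Q_j^2=o(\varepsilon^2)$ at every $s$.*
2. *$\mathcal E_{jk}=0$ for all $k\ne j$ and all $s$.*
3. *Row $j$ of $S(s,\mu)$ is a phase $e^{-i\vartheta(s)}$ times a constant row.*

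*Thus all channels are optimal exactly when $\mathcal E$ is diagonal. Equivalently, $S(s,\mu)$ is a diagonal unitary times a constant unitary. If $V$ is periodic, an optimal channel carries an integer charge per cycle, up to $O(\varepsilon)$.*

## 3. Proof of the dissipation formula (b)

Replacing $V(\cdot)$ by $V(s+\cdot)$, and $\rho$ by the state at time $t$, reduces the claim to $t=s=0$. All bounds below are locally uniform under this translation.

### Step 1. The optical theorem

Fix $E$. To an outgoing amplitude $f\in\mathbb C^n$ and a source $g\in\mathcal K$, associate

$$x=\Phi f+Gg,\qquad a=f+i\Phi^*g. \tag{5}$$

Step 2 will identify $x$ as the wave in the scatterer and $a$ as its incoming amplitude. For any two such sets of data,

$$\langle\tilde a,a\rangle-\langle\tilde f,f\rangle=i\langle\tilde x,g\rangle-i\langle\tilde g,x\rangle. \tag{6}$$

Indeed, by (2), both sides equal $i\langle\Phi\tilde f,g\rangle-i\langle\tilde g,\Phi f\rangle+\langle\Phi^*\tilde g,\Phi^*g\rangle$.

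The frozen source $g=V\Psi f$ gives $x=\Psi f$ and $a=S^*f$. For frozen sources at two parameter values $\tilde s$ and $s$, (6) reads
$$S(\tilde s)S(s)^*-1=-i\Psi(\tilde s)^*\big(V(\tilde s)-V(s)\big)\Psi(s).$$
So $S$ is unitary, and differentiation in $\tilde s$ at $\tilde s=s$ gives

$$\mathcal E=\varepsilon\,\Psi^*V'\Psi\quad\text{at }E=\mu. \tag{7}$$

Also $(1-GV)(R-R^*)(1-GV)^*=G-G^*$. Hence

$$R-R^*=i\Psi\Psi^*. \tag{8}$$

### Step 2. Following a packet backwards

Now take $f\in C_c^\infty(I;\mathbb C^n)$ and $g\in C_c^\infty(I;\mathcal K)$, and define $x$ and $a$ by (5) at each energy. Write $\check g(t)=\int e^{-iEt}g(E)\,dE/2\pi$, which is a Schwartz function. Put
$$\phi(t)=e^{-iH_0t}\Big(f+i\int_t^\infty e^{iH_0u}\check g(u)\,du\Big).$$
This function has two properties.

* $\Pi\phi=\check x$. This follows from (A1) and from
$$i\int_0^\infty e^{i(H_0-E)\tau-\eta\tau}\,d\tau=(E-i\eta-H_0)^{-1}$$
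on letting $\eta\downarrow0$.
* $e^{iH_0t}\phi(t)$ tends to $f$ as $t\to+\infty$ and to $a$ as $t\to-\infty$. The second limit uses $\int_{\mathbb R} e^{iH_0u}\check g(u)\,du=\Phi^*g$. When $g(E)=\gamma(E)k$ with $\gamma$ scalar and $k\in\mathcal K$, both sides are $\gamma(H_0)k$. Sums of such functions are dense in $C_c^\infty(I;\mathcal K)$.

Differentiate $U(0,t)\phi(t)$ as the product of $U(0,t)e^{-iH_0t}$ and $e^{iH_0t}\phi(t)$, and integrate over $t$. This gives Duhamel's formula

$$\Omega_+f-\Omega_-a=-i\int U(0,t)\big(\check g(t)-V(\varepsilon t)\check x(t)\big)\,dt. \tag{9}$$

Given $f$, we choose $g$ to make the right side small. From now on $V,V',V'',\Psi,R$ denote values at $s=0$, and $\partial=\partial_E$. Multiplication by $t$ corresponds to $-i\partial$. So the second-order Taylor polynomial of $V(\varepsilon t)$ corresponds to $V+W$, where
$$W=-i\varepsilon V'\partial-\tfrac12\varepsilon^2V''\partial^2.$$
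Take three terms of the Born series:
$$x=\big(1+RW+(RW)^2\big)\Psi f,\qquad g=Vx+W(1+RW)\Psi f.$$
Applying $1-GV$ to $x$ shows that $x=\Phi f+Gg$, as (5) requires. Moreover,

$$g=(V+W)x-W(RW)^2\Psi f. \tag{10}$$

All these functions are polynomials in $\varepsilon$ with coefficients in $C_c^\infty(I;\mathcal K)$, and the last term of (10) is divisible by $\varepsilon^3$. The Taylor remainder of $V(\varepsilon t)$ has norm at most $C|\varepsilon t|^3$. The integrand of (9) is therefore bounded by $\varepsilon^3$ times a fixed rapidly decreasing function. Thus

$$\|\Omega_+f-\Omega_-a\|=O(\varepsilon^3). \tag{11}$$

### Step 3. The boundary term

Apply this construction to two packets $\tilde f$ and $f$. By (11) and $\|\rho\|\le1$,
$$\langle\Omega_+\tilde f,\rho\,\Omega_+f\rangle=\langle\tilde a,Pa\rangle+O(\varepsilon^3).$$
Subtract $\langle\tilde f,Pf\rangle$ and use (6) and (10). The terms containing $V$ cancel because $V$ is self-adjoint, leaving
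$$2\pi\langle\tilde f,\Delta f\rangle=\int_{E<\mu}\big(i\langle\tilde x,Wx\rangle-i\langle W\tilde x,x\rangle\big)\,dE+O(\varepsilon^3).$$
The integrand is the $E$-derivative of the compactly supported function in brackets below. Hence

$$
2\pi\langle\tilde f,\Delta f\rangle=\Big[\varepsilon\langle\tilde x,V'x\rangle+\frac{i\varepsilon^2}{2}\big(\langle\partial\tilde x,V''x\rangle-\langle\tilde x,V''\partial x\rangle\big)\Big]_{E=\mu}+O(\varepsilon^3). \tag{12}
$$

Take $f=\chi e_j$ and put $\psi=\Psi(\mu)e_j$, so that $x(\mu)=\psi+O(\varepsilon)$.

*Charge.* With $\tilde f=f$, equations (12) and (7) give
$$2\pi\dot Q_j=\varepsilon\langle\psi,V'\psi\rangle+O(\varepsilon^2)=\mathcal E_{jj}+O(\varepsilon^2).$$

*Dissipation.* With $\tilde f=(E-\mu)f$, the first two Born terms give
$$\tilde x(\mu)=-i\varepsilon RV'\psi+O(\varepsilon^2),\qquad \partial\tilde x(\mu)=\psi+O(\varepsilon).$$
So (12) becomes
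$$2\pi\langle\tilde f,\Delta f\rangle=i\varepsilon^2\langle RV'\psi,V'\psi\rangle+\frac{i\varepsilon^2}{2}\langle\psi,V''\psi\rangle+O(\varepsilon^3).$$
The second term is purely imaginary. Taking real parts and using (8), we get
$$2\pi(\dot E_j-\mu\dot Q_j)=\varepsilon^2\operatorname{Im}\langle V'\psi,RV'\psi\rangle+O(\varepsilon^3)=\tfrac12\|\varepsilon\Psi^*V'\psi\|^2+O(\varepsilon^3).$$
By (7), $\varepsilon\Psi^*V'\psi=\mathcal Ee_j$ and $\mathcal E$ is Hermitian. The squared norm is therefore $\sum_k|\mathcal E_{jk}|^2$. This proves (b). ∎

## 4. The lower bound and optimal pumps

These two deductions are essentially those of [1].

**Proof of (a).** We write out the usual proof of the bathtub principle [11]. Put $\mu_+=\int_0^\infty n_+\,dE$. The net currents are
$$2\pi\dot Q=\mu_+-\mu,\qquad 2\pi\dot E=\int_0^\infty En_+\,dE-\frac{\mu^2}2.$$
Therefore
$$2\pi\big(\dot E-\mu\dot Q-\pi\dot Q^2\big)=\int_0^\infty En_+\,dE-\frac{\mu_+^2}{2}=\int_0^\infty(E-\mu_+)\big(n_+-1_{E<\mu_+}\big)\,dE.$$
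The last integrand is nonnegative. It vanishes almost everywhere exactly when $n_+=1_{E<\mu_+}$ almost everywhere. ∎

**Proof of (c).** By (b),
$$\dot E_j-\mu\dot Q_j-\pi\dot Q_j^2=\frac1{4\pi}\sum_{k\ne j}|\mathcal E_{jk}|^2+O(\varepsilon^3).$$
At fixed $s$, the matrix $\mathcal E/\varepsilon$ does not depend on $\varepsilon$. So conditions 1 and 2 are equivalent.

The rows $S_k$ of $S$ are orthonormal and satisfy $i\varepsilon\partial_sS_j=\sum_k\mathcal E_{jk}S_k$. So conditions 2 and 3 are equivalent, with $\varepsilon\vartheta'=\mathcal E_{jj}$.

If $V$ has period $\ell$, then so does $S_j$, and hence $\vartheta(\ell)-\vartheta(0)\in2\pi\mathbb Z$. By (b), the charge per cycle is
$$\int_0^{\ell/\varepsilon}\dot Q_j\,dt=\frac{\vartheta(\ell)-\vartheta(0)}{2\pi}+O(\varepsilon).\qquad∎$$

**Noise.** Paper [1] also observes, citing Andreev and Kamenev, that optimal pumps are noiseless in the Levitov–Lesovik theory. The same conclusion follows here, in the same sense. In that theory ([9]; see [10, Eq. (15)]), the zero-temperature variance of the charge per cycle in channel $j$ is a positive multiple of
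$$\int_0^\ell\!\!\int_0^\ell\frac{\|\Lambda_j(s)-\Lambda_j(s')\|_{\rm HS}^2}{\sin^2(\pi(s-s')/\ell)}\,ds\,ds',\qquad \Lambda_j=S^*|e_j\rangle\langle e_j|S.$$
This vanishes exactly when $\Lambda_j$ is constant, which is condition 3. The positive-temperature entropy and noise formulas that [1] announces without proof are not treated here.

## Appendix. Removing the energy window

Assume in addition that $V$ is smooth, and constant on each of the half-lines $\pm s\ge s_0>0$. Put $T=s_0/\varepsilon$. Let
$$K_\pm=U(0,\pm T)H(\pm s_0)U(\pm T,0)$$
be the final and initial energy operators. They satisfy $K_\pm\Omega_\pm=\Omega_\pm H_0$. Let $\rho=1(K_-<\mu)$ be the initial equilibrium state.

**Proposition.** *For every $N$,*
$$\big\|\big(\rho-1(K_+<\mu)\big)\big(1-\chi(K_+)\big)\big\|=O(\varepsilon^N).$$

Suppose $\Omega_+$ exists at all lead energies, as it does in the examples of Section 2. Then the proposition gives $\Delta=\chi\Delta\chi+O(\varepsilon^N)$ in norm. So (1) holds for any bounded window of bounded support that equals $1$ near $\mu$, even one containing thresholds. For tight-binding leads one may take $\chi\equiv1$.

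*Proof.* Fix $[\alpha,\beta]\subset I$. Let $\phi$ be a unit vector with $1(\alpha<K_-<\beta)\phi=0$, and write $\phi(t)=U(t,0)\phi$. We first show that, for $\gamma\in C_c^\infty(\alpha,\beta)$,

$$\Big\|\int\overline{\check\gamma(\tau)}\,\Pi\phi(t+\tau)\,d\tau\Big\|=O(\varepsilon^N), \tag{13}$$

uniformly in $t$ and $\phi$.

Translate $t$ to $0$ and take a unit vector $k\in\mathcal K$. In Step 2, define $W$ using the Taylor polynomial of degree $N$, and choose
$$f=0,\qquad q=\sum_{m=0}^N(WR)^m\gamma k,\qquad x=Rq,\qquad g=Vx+q.$$
Then $x=Gg$ and $g-(V+W)x=\gamma k-(WR)^{N+1}\gamma k$. So (9) gives
$$\Omega_-a=i\int U(0,\tau)\check\gamma(\tau)k\,d\tau+O(\varepsilon^N).$$
The function $a$ is supported in $(\alpha,\beta)$, so $\Omega_-a$ is orthogonal to $\phi$. This proves (13).

Next let $\tilde\phi$ be any unit vector, with $\tilde\phi(t)=U(t,0)\tilde\phi$. Put $D(t,\tau)=V(\varepsilon t+\varepsilon\tau)-V(\varepsilon t)$. Integrating the $t$-derivative of $\langle\tilde\phi(t),\phi(t+\tau)\rangle$ gives
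$$\langle\tilde\phi,(e^{-iK_+\tau}-e^{-iK_-\tau})\phi\rangle=-i\int\langle\tilde\phi(t),D(t,\tau)\phi(t+\tau)\rangle\,dt.$$
Let $F$ be a real smooth step from $0$ to $1$ with $\gamma=F'\in C_c^\infty(\alpha,\beta)$. Then
$$F(E)-\tfrac12=\mathrm{p.v.}\!\int i\,\overline{\check\gamma(\tau)}\,e^{-iE\tau}\,\frac{d\tau}{\tau},$$
and the truncated integrals are uniformly bounded. Hence

$$\langle\tilde\phi,(F(K_+)-F(K_-))\phi\rangle=\iint\overline{\check\gamma(\tau)}\,\Big\langle\tilde\phi(t),\frac{D(t,\tau)}{\tau}\phi(t+\tau)\Big\rangle\,d\tau\,dt. \tag{14}$$

The integral converges absolutely, since $\int\|D(t,\tau)\|\,dt\le C|\tau|$ with $C$ independent of $\varepsilon$.

For $|t|>2T$, the integrand vanishes unless $|\tau|>T$. This region therefore contributes $O(\varepsilon^N)$. For $|t|\le2T$, expand $D(t,\tau)/\tau$ in powers of $\tau$, with remainder $O(\varepsilon^{N+1}|\tau|^N)$. Each power is covered by (13), applied to a derivative of $\gamma$. This region contributes $O(T\varepsilon^N)=O(\varepsilon^{N-1})$. Since $N$ is arbitrary, (14) is $O(\varepsilon^N)$ for every $N$.

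If $\phi$ lies in the spectral subspace $K_-\le\alpha$ and $\tilde\phi$ in $K_+\ge\beta$, the left side of (14) is $\langle\tilde\phi,\phi\rangle$. If they lie in $K_-\ge\beta$ and $K_+\le\alpha$, it is $-\langle\tilde\phi,\phi\rangle$.

Choose $\delta>0$ with $\chi=1$ on $[\mu-\delta,\mu+\delta]$. Taking $[\alpha,\beta]=[\mu,\mu+\delta]$ and then $[\mu-\delta,\mu]$ gives
$$\|\rho\,1(K_+\ge\mu+\delta)\|+\|(1-\rho)\,1(K_+\le\mu-\delta)\|=O(\varepsilon^N).$$
The proposition follows. ∎
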